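\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\Ld}{\Lambda_D}
\newcommand{\Rr}{\mathbb R}

\title{Singularities for critical modified SQG in polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the modified SQG equation with critical or subcritical Dirichlet dissipation in polygons. When the angles are below an explicit threshold, we prove global H\"older bounds up to the boundary for large data. When an angle exceeds both this threshold and $3\pi/2$, arbitrarily small smooth data develop a discontinuity in finite time. For SQG with any supercritical dissipation, the same mechanism rules out local a priori H\"older bounds in suitable polygons.
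\end{abstract}
\maketitle

\section{Introduction}

The surface quasigeostrophic equation (SQG) (\cite{held}, \cite{cmt}) belongs to a family in which a scalar is carried by an incompressible velocity that it determines through a fractional integral. With fractional dissipation the family is
\begin{equation}\label{eq}
\pa_t\theta+u\cdot\na\theta+\Lambda^s\theta=0,\qquad u=\na^\perp\Lambda^{\beta-2}\theta ,
\end{equation}
where $\Lambda=\sqrt{-\D}$ and $\na^\perp=(-\pa_2,\pa_1)$. SQG is the case $\beta=1$, and the equations with $0<\beta<1$ are called modified SQG. The $L^\infty$ norm of $\theta$ does not grow. Measured against this bound, the dissipation is critical if $s=\beta$ and subcritical if $s>\beta$. In the absence of boundaries, critical dissipation prevents singularities. This was proved in \cite{caf} and \cite{knv} for $\beta=1$, in \cite{ciw} for $\beta<1$, and in \cite{mx} for all $0<\beta<2$. A proof by nonlinear maximum principles was given in \cite{cv}.

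In a bounded domain $\Lambda$ is replaced by $\Ld$, the square root of the Dirichlet Laplacian. For critical SQG in smooth domains, Constantin and Ignatova \cite{ci} proved global interior H\"older and Lipschitz bounds, and left open the question of bounds in $C^\alpha(\overline\Omega)$. Such bounds were obtained by Stokols and Vasseur \cite{sv}, and global regularity by Constantin, Ignatova and Nguyen \cite{cin}. These results suggest that critical dissipation is sufficient in the presence of boundaries too.

Boundaries are known to produce singularities in the inviscid equations, for instance in the half-plane (\cite{kryz}, \cite{z}). Closest to the present paper are results for the Euler equations in singular domains. Kiselev and Zlato\v s \cite{kz} showed that the vorticity can lose continuity in finite time in a domain with cusps, because particles reach the singular point. Lacave and Zlato\v s \cite{lz} showed that particles can reach any reentrant corner. See also \cite{imy}. For linear equations with fractional diffusion and a prescribed supercritical drift, loss of continuity was proved in \cite{svz}. We know of no earlier singularity from smooth data for \eqref{eq} with $s\ge\beta$.

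We show that such singularities exist, and we find the threshold for their appearance. Let $\Omega\subset\Rr^2$ be a polygon, that is, a bounded Lipschitz domain whose boundary is a finite union of segments. We consider
\begin{equation}\label{sqg}
\pa_t\theta+u\cdot\na\theta+\Ld^s\theta=0,\qquad u=\na^\perp\Ld^{\beta-2}\theta,
\end{equation}
with $0<s<1$, $0<\beta\le1$ and initial data $\theta_0\in C_0^\infty(\Omega)$. To a vertex $P$ with interior angle $\omega$ we attach the exponents
\begin{equation}\label{munu}
\mu=\frac\pi\omega,\qquad \nu=2-\frac{2\pi}{\omega}<1 .
\end{equation}
The largest value of $\nu$ among the vertices is denoted by $\nu(\Omega)$. It is negative when $\Omega$ is convex.

\begin{defi}
A solution of \eqref{sqg} on a time interval $I$ is a bounded function $\theta\in C^1(\Omega\times I)$ which satisfies the equation at every point, with $\Ld^s$ given by \eqref{kernel} below. If $\beta=1$ we also require that $\theta(t)$ vanish on $\pa\Omega$ and be bounded in $C^\kappa(\overline\Omega)$ for some $\kappa>0$.
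\end{defi}

The first result gives global regularity for large data.

\begin{thm}\label{reg}
Let $0<\beta\le s<1$ and $\theta_0\in C_0^\infty(\Omega)$. There exists a solution on $[0,\infty)$. Every solution obeys $\|\theta(t)\|_{L^\infty}\le\|\theta_0\|_{L^\infty}$ and vanishes continuously on the open edges of $\Omega$. If $s>\nu(\Omega)$, then there exists $\alpha>0$ such that
\[
\sup_{t\ge0}\|\theta(t)\|_{C^\alpha(\overline\Omega)}<\infty .
\]
\end{thm}

The main result is that the condition $s>\nu(\Omega)$ cannot be removed.

\begin{thm}\label{sing}
Let $P$ be a vertex with $\omega>\frac{3\pi}2$, let $e$ be the inward unit vector along its bisector, and let
\[
0<\beta\le s<2-\frac{2\pi}{\omega}.
\]
There exist data $\theta_0\in C_0^\infty(\Omega)$, arbitrarily small in any prescribed $C^m$ norm, with the following property. For every global solution with datum $\theta_0$ there is a time $0<T<\infty$ such that

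\emph{(i)} for each $T'<T$ there is $\alpha>0$ with $\sup_{t\le T'}\|\theta(t)\|_{C^\alpha(\overline\Omega)}<\infty$;

\emph{(ii)} $\liminf_{\rho\to0^+}\theta(P+\rho e,T)>0$.

\noindent In particular $\theta(\cdot,T)$, which vanishes on the open edges, is discontinuous at $P$.
\end{thm}

Thus, for every $0<\beta<1$, the critical equation $s=\beta$ forms singularities in some polygons, and so does every subcritical equation with $s<1$. For $\frac23\le\beta<1$ the two theorems identify the critical angle of the critical equation. It is
\[
\omega_\beta=\frac{2\pi}{2-\beta}.
\]
All solutions are H\"older continuous up to the boundary if all angles are smaller than $\omega_\beta$, and some become discontinuous if one angle is larger.

The third result concerns SQG itself.

\begin{thm}\label{infl}
Let $\beta=1$, and let $\Omega$ have a vertex with $\omega>\frac{3\pi}2$ and $0<s<\nu$. There exist $\bar\theta,g\in C_0^\infty(\Omega)$, with $\bar\theta$ arbitrarily small in any prescribed $C^m$ norm, such that the following holds. For all $\kappa\in(1-\nu,1)$ and $M>0$, and all sufficiently small $\lambda>0$, no solution on $[0,2\lambda]$ with datum $\bar\theta+\lambda g$ satisfies
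\[
\sup_{0\le t\le2\lambda}\|\theta(t)\|_{C^\kappa(\overline\Omega)}\le M .
\]
\end{thm}

Every supercritical order $s<1$ is covered by taking $\omega$ close to $2\pi$. The range of $\kappa$ includes the scale invariant exponent $1-s$.

\begin{rem}\rm
We state what is not proved. Theorem \ref{infl} is a norm inflation result. It does not give a single SQG solution that blows up, because for $\beta=1$ the fluid arriving at the vertex eventually creates a velocity larger than the one that brought it there. We do not decide whether supercritical SQG blows up in the plane or in smooth domains. The singularity in Theorem \ref{sing} is a loss of continuity at the boundary, and the solution remains classical in the interior. The case $s=\nu(\Omega)$ is not settled, nor is the case $s<\nu(\Omega)$ when all angles are at most $3\pi/2$. We do not prove uniqueness, and the theorems apply to all solutions.
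\end{rem}

The proofs have four ingredients. The first is an expansion of the stream function $\psi=\Ld^{\beta-2}\theta$ at a reentrant vertex. In polar coordinates,
\begin{equation}\label{heur}
\psi=q_1(t)\,r^{\mu}\sin\mu\varphi+q_2(t)\,r^{2\mu}\sin2\mu\varphi+\cdots .
\end{equation}
The first term is a flow around the corner. If $q_2<0$, the second term drives fluid along the bisector and into the vertex. It does so from distance $r$ in a time of order $r^\nu$, while the dissipation needs a time of order $r^s$. This is the origin of the threshold. The velocity created at scale $r$ by a bounded scalar is negligible in comparison when $\beta<\nu$.

The second ingredient is a family of barriers, which rest on the repulsive boundary term of $\Ld^s$ emphasized in \cite{ci}. They give continuity at a vertex if $s>\nu$, and also, for any $s\ge\beta$, as long as $q_1\neq0$.

The third ingredient is a bound for $q_1$ near its zeros. An odd symmetry, used for the Euler equations in \cite{imy}, makes $q_1$ vanish identically. It is of no help here, because it makes $\theta$ vanish on the bisector, and the dissipation makes $\theta$ vanish on the edges. We let $q_1$ change sign instead, so that a stagnation point crosses the vertex. When $\omega>3\pi/2$, a zero at time $T$ forces
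\[
q_1(t)=o\big((T-t)^{\mu/\nu}\big).
\]
This says that the flow around the corner is too weak to deflect the fluid which is due to arrive at time $T$.

The fourth ingredient is positivity. The coefficient $q_1$ can vanish only if $\theta$ takes both signs, and $\Ld^s$ is nonlocal. We construct data for which a positive layer shields the boundary from the negative values. A shrinking subsolution then carries a positive value of $\theta$ into the vertex.

After the preliminaries, Sections 3 and 4 contain the bounds for the dissipation and for the velocity. The H\"older bounds are proved in Section 5, and the singularities are constructed in Section 6. Two appendices contain the corner expansion and the existence of solutions.

\section{Preliminaries}

We write $d(x)=\operatorname{dist}(x,\pa\Omega)$. The letters $c,C$ denote positive constants which may change from line to line. The Dirichlet eigenvalues and normalized eigenfunctions of $-\D$ are $\lambda_n$ and $w_n$, with $w_1>0$. The Dirichlet heat kernel is $H(\sigma,x,y)$, and $G_\sigma$ is the heat kernel of the plane. We have $0\le H\le G_\sigma(x-y)$ and (\cite{davies})
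\begin{equation}\label{gauss}
\sigma^k|\pa_\sigma^kH(\sigma,x,y)|\le C\sigma^{-1}e^{-\frac{|x-y|^2}{C\sigma}-\frac\sigma C},\qquad k=0,1,2 .
\end{equation}
We also need the two-sided bounds of \cite[Theorem 1.1]{lsc}. For $r\le1$, let $x_r\in\Omega$ be a point with $|x-x_r|\le Cr$ and $d(x_r)\ge cr$. Then, for $0<\sigma\le1$,
\begin{equation}\label{two}
c\,e^{-C\frac{|x-y|^2}\sigma}\le
\frac{\sigma\,w_1(x_{\sqrt\sigma})\,w_1(y_{\sqrt\sigma})}{w_1(x)\,w_1(y)}\,H(\sigma,x,y)
\le C\,e^{-c\frac{|x-y|^2}\sigma}.
\end{equation}
By the semigroup property, $H\le Ce^{-\lambda_1\sigma}w_1(x)w_1(y)$ for $\sigma\ge1$. In particular $|w_n|\le C_nw_1$.

The fractional powers are represented by
\begin{equation}\label{rep}
\Ld^{\beta-2}f=m_\beta\int_0^\infty\sigma^{-\frac\beta2}e^{\sigma\D}f\,d\sigma,
\qquad
\Ld^sf=c_s\int_0^\infty\sigma^{-1-\frac s2}\big(f-e^{\sigma\D}f\big)\,d\sigma,
\end{equation}
with $m_\beta=1/\Gamma(1-\frac\beta2)$ and $c_s>0$. The second formula can be written as
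\begin{equation}\label{kernel}
\Ld^sf(x)=\int_\Omega J(x,y)\big(f(x)-f(y)\big)\,dy+B(x)f(x),
\end{equation}
where $J=c_s\int_0^\infty\sigma^{-1-s/2}H\,d\sigma$ and $B=c_s\int_0^\infty\sigma^{-1-s/2}(1-e^{\sigma\D}1)\,d\sigma$. The kernel $J$ is symmetric, and
\begin{equation}\label{JB}
0<J(x,y)\le C|x-y|^{-2-s},\qquad c\,d^{-s}\le B\le C\,d^{-s}.
\end{equation}
The bounds for $B$ follow from $\int_{\Omega^c}G_\sigma(x-y)\,dy\le1-e^{\sigma\D}1(x)\le Ce^{-d(x)^2/C\sigma}$ and the exterior cone property. Because $s<1$, formula \eqref{kernel} makes sense for all bounded, locally Lipschitz $f$.

Let $\tilde\theta$ be the extension of a bounded function $\theta$ by zero. The difference $e^{\sigma\D}\theta-G_\sigma*\tilde\theta$ solves the heat equation in $\Omega$ with zero initial data. It is bounded by $C\|\theta\|_{L^\infty}\min\{e^{-d^2/C\sigma},\sigma^{-1}\}$. Consequently
\begin{equation}\label{plane}
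f_\theta=(-\D)^{s/2}\tilde\theta-\Ld^s\theta
\qquad\text{and}\qquad
\na\Ld^{\beta-2}\theta-\na(-\D)^{\frac\beta2-1}\tilde\theta
\end{equation}
are smooth in $\Omega$, with local bounds proportional to $\|\theta\|_{L^\infty}$, and $|f_\theta|\le C\|\theta\|_{L^\infty}d^{-s}$.

We use two results of Silvestre. Let $v$ be bounded in $\Rr^2\times[-1,0]$ and solve $v_t+a\cdot\na v+(-\D)^{s/2}v=f$ in $B_1\times[-1,0]$.

\smallskip\noindent(S1) (\cite[Theorems 1.1 and 4.1]{s1}) If $a\in L^\infty_tC^{1-s}_x$ and $f\in L^\infty$, then
\[
|v(x,0)-v(0,0)|\le C\big(\|v\|_{L^\infty}+\|f\|_{L^\infty}\big)|x|^\alpha,
\]
where $C$ and $\alpha>0$ depend on $s$ and the norm of $a$.

\smallskip\noindent(S2) (\cite[Theorem 1.1]{s2}) If $a,f\in L^\infty_tC^{1-s+\alpha}_x$ with $0<\alpha<s$, then $v$ is bounded in $L^\infty(-\frac12,0;C^{1,\alpha}(B_{1/2}))$ in terms of $\|v\|_{L^\infty}$ and these norms.
\smallskip

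In order to treat $\beta<1$ and $\beta=1$ together, we fix $\kappa\in[0,1)$ such that
\[
b=\beta-\kappa\in(0,1).
\]
We take $\kappa=0$ for Theorems \ref{reg} and \ref{sing}, and $\kappa>0$ for Theorem \ref{infl}. The notation $\|\theta\|_\kappa\le M$ means $\|\theta\|_{L^\infty}\le M$ if $\kappa=0$. If $\kappa>0$, it means that $\|\theta\|_{C^\kappa(\overline\Omega)}\le M$ and $\theta=0$ on $\pa\Omega$. In both cases $v_\sigma=e^{\sigma\D}\theta$ obeys
\begin{equation}\label{heat}
|v_\sigma|\le CMe^{-\sigma/C},\qquad |v_\sigma-\theta|\le CM\sigma^{\frac\kappa2},\qquad |\D v_\sigma|\le CM\sigma^{\frac\kappa2-1}e^{-\sigma/C}.
\end{equation}
For $\kappa=0$, and for $\sigma\ge1$, this follows from \eqref{gauss}. Otherwise, let $\theta'\in C_0^\infty(\Omega)$ be the mollification of $\theta\mathbf 1_{\{d>2\sqrt\sigma\}}$ at scale $\sqrt\sigma$. Then $|\theta-\theta'|+\sigma|\D\theta'|\le CM\sigma^{\kappa/2}$, and we apply \eqref{gauss} to $\theta-\theta'$.

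When working near a vertex we place it at the origin. For $\rho\le r_0$, with $r_0\le\frac12$ small, the set $\Omega\cap B(0,\rho)$ is the sector $S_\rho=\{0<r<\rho,\ 0<\varphi<\omega\}$. We put
\[
h_j=r^{j\mu}\sin(j\mu\varphi).
\]
Near the vertex, $r\sin\mu\varphi$ is comparable to $d$. The vertex is called reentrant if $\omega>\pi$, and then $\frac12<\mu<1$. We fix $\gamma\in(2-b,2)$ which is not an integer multiple of any of the exponents $\mu$. The next lemma is a form of the classical corner expansion (\cite{kon}, \cite{gris}). It is proved in Appendix 1.

\begin{lemma}\label{corner}
Let $\rho\le r_0$. Let $v\in H^1(S_\rho)$ vanish on the two sides of the sector, with $|v|+\rho^2|\D v|\le N$. Then
\[
v=\sum_{1\le j<\gamma/\mu}a_j(v)h_j+v^\flat,\qquad |a_j(v)|\le CN\rho^{-j\mu},
\]
and, for $r=|x|\le\rho/4$ and $0<\alpha<1$,
\begin{equation}\label{flat}
|v^\flat(x)|+r|\na v^\flat(x)|+r^{1+\alpha}[\na v^\flat]_{C^\alpha(\Omega\cap B(x,cr))}\le CN(r/\rho)^\gamma .
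\end{equation}
\end{lemma}

The coefficients $a_j(v)$ are linear in $v$ and do not depend on $\rho$. Let $A_j(\sigma,y)=a_j(H(\sigma,\cdot,y))$. Then
\[
A_j(\sigma,\cdot)=\sum_ne^{-\sigma\lambda_n}a_j(w_n)w_n,\qquad a_j(e^{\sigma\D}f)=\int_\Omega A_j(\sigma,y)f(y)\,dy .
\]
Lemma \ref{corner} with $\rho=\min\{\sqrt\sigma,r_0\}$ and \eqref{gauss} give
\begin{equation}\label{Aj}
|A_j|+\sigma|\D_yA_j|\le C\sigma^{-1-\frac{j\mu}2}e^{-\frac{|y|^2}{C\sigma}-\frac\sigma C}.
\end{equation}
When $j\mu<2-b$ we define the coefficients in \eqref{heur} by
\begin{equation}\label{qj}
q_j[\theta]=\int_\Omega k_j\theta\,dy,\qquad k_j(y)=m_\beta\int_0^\infty\sigma^{-\frac\beta2}A_j(\sigma,y)\,d\sigma .
\end{equation}
We have $|k_j|\le C|y|^{-\beta-j\mu}$, so $k_j|y|^\kappa$ is integrable. At a reentrant vertex $k_1\in L^1(\Omega)$, and $q_2$ is defined if $b<\nu$. Along a solution with $\|\theta(t)\|_\kappa\le M$, the functions $q_j(t)=q_j[\theta(t)]$ are continuous, by dominated convergence.

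\section{Bounds for the dissipation}

We prove three pointwise bounds. The first one shows that the boundary term $B$ dominates on small powers of a weight.

\begin{lemma}\label{power}
Let $h>0$ be bounded and $C^1$ in $\Omega$, with
\begin{equation}\label{weight}
|\na\log h|\le\frac Cd,\qquad h(y)\le CQ^Nh(x),\qquad Q=1+\frac{|x-y|}{d(x)} .
\end{equation}
There is $c>0$ such that $\Ld^sh^p\ge c\,h^pd^{-s}$ for all sufficiently small $p>0$.
\end{lemma}

\begin{proof}
The quantity $(h(y)/h(x))^p-1$ is at most $Cp|x-y|/d(x)$ if $|x-y|\le d(x)/2$. It is at most $CpQ^{s/2}$ for all $y$ if $Np\le s/4$. By \eqref{kernel} and \eqref{JB},
\[
\Ld^sh^p\ge h^p\big(B-Cp\,d^{-s}\big).\qedhere
\]
\end{proof}

We fix a smooth weight $h>0$ which equals $h_1$ near each vertex. Near the rest of $\pa\Omega$ it is the product of $d$ and a function which is smooth and positive up to the boundary. Then
\begin{equation}\label{hd}
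c\,d^N\le h\le C\,d^{1/2}
\end{equation}
for some $N$, and \eqref{weight} holds. The gradient bound is clear. The growth bound follows from \eqref{hd} if $|x-y|\ge r_0/4$. For closer points at most one vertex matters, and there $h$ is comparable to $d\,r^{\mu-1}$. Since $d(y)\le Qd(x)$ and $|y|\le Q|x|$, the bound holds if $\mu>1$ or $|y|\ge|x|/2$. In the remaining case $h(y)\le C|x|^\mu\le Ch(x)|x|/d(x)\le CQh(x)$.

The second bound is for a bump on the bisector of a reentrant vertex. It is a variant of an observation used in \cite{s1}.

\begin{lemma}\label{bump}
Let $\Phi\ge0$ be a nonzero Lipschitz function supported in $B(e,\frac14)$, and let $\Phi_R(x)=\Phi(x/R)$. Then $\Ld^s\Phi_R\le CR^{-s}\Phi_R$ in $\Omega$ for all $R\le r_0/2$.
\end{lemma}

\begin{proof}
The left side is negative where $\Phi_R=0$. For $x,y\in B(Re,R/4)$ we have $B(x)\le CR^{-s}$ and $J(x,y)\ge cR^{-2-s}$. The latter holds because $H$ dominates the Dirichlet heat kernel of the ball $B(Re,R/2)$. Splitting the integral in \eqref{kernel} at $|x-y|=\eta R$, we obtain
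\[
R^s\Ld^s\Phi_R(x)\le C\eta^{1-s}+C_\eta\Phi_R(x)-c,
\]
with $c>0$ independent of small $\eta$. We choose $\eta$ with $C\eta^{1-s}\le c$.
\end{proof}

The third bound says that a positive layer shields the boundary.

\begin{lemma}\label{shield}
Given $\delta_0,K>0$, the following holds for all sufficiently small $\delta>0$. If $f$ is bounded, $f\ge w_1/2$ on $\{\delta\le d\le\delta_0\}$ and $f\ge-K$ on $\{d>\delta_0\}$, then
\[
\int_{\{d\ge\delta\}}J(x,y)f(y)\,dy>0\qquad\text{whenever }d(x)<\delta .
\]
\end{lemma}

\begin{proof}
By Harnack chains, $w_1(x_r)\ge cr^N$ for some $N$. The upper bound in \eqref{two} then gives $J(x,y)\le C(\delta_0)w_1(x)$ for $d(x)\le\delta_0/2$ and $d(y)>\delta_0$.

If $d(x)<\delta$, there is a ball $B'$ of radius $\delta$ in $\{\delta<d<\delta_0\}\cap B(x,C\delta)$. For $y\in B'$ and $\delta^2\le\sigma\le2\delta^2$, the values $w_1(x_{\sqrt\sigma})$, $w_1(y_{\sqrt\sigma})$ and $w_1(y)$ are comparable, by the Harnack inequality. The lower bound in \eqref{two} gives $H\ge c\delta^{-2}w_1(x)/w_1(y)$, and so $\int_{B'}Jw_1\,dy\ge c\delta^{-s}w_1(x)$. The integral in the statement is therefore at least $(c\delta^{-s}-C(\delta_0)K)\,w_1(x)$.
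\end{proof}

\section{Bounds for the velocity}

We have $\|u\|_{L^2}=\|\Ld^{\beta-1}\theta\|_{L^2}\le C\|\theta\|_{L^2}$. The pointwise bounds are as follows.

\begin{prop}\label{vel}
Let $\|\theta\|_\kappa\le M$ and $u=\na^\perp\Ld^{\beta-2}\theta$.

\emph{(a)} At any fixed positive distance from the vertices, $|u|\le CM$, and $|u\cdot\na d|\le CMd^{1-b}$ near the edges.

\emph{(b)} Near a vertex,
\begin{equation}\label{ulog}
|u|\le CMr^{-\frac12},\qquad |u\cdot\na\log h_1|\le CM\Big(d^{-b}+r^{-\nu}\log\frac1r\Big).
\end{equation}

\emph{(c)} Near a reentrant vertex, $|u-q_1\na^\perp h_1|\le CM$. If also $b<\nu$, then for some $\eta>0$
\begin{equation}\label{twomode}
|u-q_1\na^\perp h_1-q_2\na^\perp h_2|\le CMr^{2\mu-1+\eta}.
\end{equation}
\end{prop}

\begin{proof}
Fix $x$ with $r=|x|\le r_0/4$. We split the integral \eqref{rep} for $\psi=\Ld^{\beta-2}\theta$ at $\sigma=16r^2$.

Let $\sigma\le16r^2$. Balls of radius $c\sqrt\sigma$ centered in $B(x,cr)$ meet at most one edge, across which we reflect $v_\sigma$ oddly. By \eqref{heat}, the oscillation of $v_\sigma$ in such a ball is at most $CM\sigma^{\kappa/2}$. Elliptic estimates give
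\[
|\na v_\sigma|+\sigma^{\frac\alpha2}[\na v_\sigma]_{C^\alpha}\le CM\sigma^{\frac{\kappa-1}2},
\]
where we choose $\alpha\in(1-b,1)$. The contribution to $\na\psi$ is at most $CMr^{1-b}$. The contribution to an increment of $\na\psi$ over a distance $z\le cr$ is at most
\[
CM\int_0^\infty\sigma^{-\frac{1+b}2}\min\Big\{1,\Big(\frac z{\sqrt\sigma}\Big)^\alpha\Big\}\,d\sigma\le CMz^{1-b}.
\]

For $\sigma\ge16r^2$ we apply Lemma \ref{corner} to $v_\sigma$, with $\rho=\min\{\sqrt\sigma,r_0\}$ and $N=CM\sigma^{\kappa/2}e^{-\sigma/C}$. We integrate \eqref{flat}, with $\alpha=1-b$, against $\sigma^{-\beta/2}d\sigma$. The integral converges because $\gamma>2-b$. Altogether, in $\Omega\cap B(x,cr)$,
\begin{equation}\label{psi}
\psi=\sum_{j<\gamma/\mu}q_j^{r}h_j+\psi^\flat,\qquad
|\na\psi^\flat|\le CMr^{1-b},\qquad [\na\psi^\flat]_{C^{1-b}}\le CM,
\end{equation}
where $\psi^\flat$ vanishes on the edges and
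\[
q_j^r=m_\beta\int_{16r^2}^\infty\sigma^{-\frac\beta2}a_j(v_\sigma)\,d\sigma,\qquad
|a_j(v_\sigma)|\le CM\sigma^{\frac{\kappa-j\mu}2}e^{-\sigma/C}.
\]
If $j\mu<2-b$, then $|q_j^r|\le CM$ and
\begin{equation}\label{tail}
|q_j-q_j^r|\le CMr^{2-b-j\mu}.
\end{equation}
If $j\mu=2-b$, then $|q_j^r|\le CM\log\frac1r$. If $j\mu>2-b$, then $|q_j^r|\le CMr^{2-b-j\mu}$.

Since $|\na h_j|=j\mu r^{j\mu-1}$ and $\mu>\frac12$, these bounds give (c) and the first inequality in (b). In \eqref{twomode} any $\eta<\min\{\mu,\nu-b\}$ will do.

For the second inequality in (b), the conformal map $z\mapsto z^\mu$ gives
\[
|\na^\perp h_j\cdot\na h_1|=j\mu^2r^{2\mu-2}|h_{j-1}|\le Cr^{j\mu-2}h_1 ,
\]
and the term $j=1$ vanishes. The terms $j\ge2$ thus contribute at most $CM(r^{-\nu}\log\frac1r+r^{-b})$. The tangential derivative of $\psi^\flat$ vanishes on the edges, so \eqref{psi} yields $|\pa_r\psi^\flat(x)|\le CMd^{1-b}$. Hence
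\[
|\na^\perp\psi^\flat\cdot\na\log h_1|\le \frac{C|\na\psi^\flat|}r+\frac{C|\pa_r\psi^\flat|}{r\sin\mu\varphi}\le CMd^{-b}.
\]

Away from the vertices, the argument used for small $\sigma$ applies to all $\sigma$, with balls of radius $c\min\{\sqrt\sigma,1\}$. It shows that $\na\psi\in C^{1-b}$ up to the edges, where $\psi=0$. This gives (a).
\end{proof}

\section{H\"older bounds}

For a solution $\theta$ with velocity $u$ we write
\[
Lf=\pa_tf+u\cdot\na f+\Ld^sf .
\]
The following comparison principle needs no information at the boundary.

\begin{lemma}\label{comp}
Let $f$ be bounded and locally Lipschitz in $\Omega\times[0,T]$. If $f(\cdot,0)\le0$ and $Lf\le0$ almost everywhere in $\{f>0\}$, then $f\le0$.
\end{lemma}

\begin{proof}
By \eqref{kernel}, $Lf_+\le0$ almost everywhere. Let $\eta_\epsilon=\min\{1,(d/\epsilon-1)_+\}$. Since $J$ is symmetric and $B\ge0$,
\[
\frac d{dt}\int f_+\eta_\epsilon\,dx\le\|f\|_{L^\infty}\Big(\int|u\cdot\na\eta_\epsilon|\,dx+\iint J(x,y)|\eta_\epsilon(x)-\eta_\epsilon(y)|\,dx\,dy\Big).
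\]
The double integral is $O(\epsilon^{1-s})$. By Proposition \ref{vel}, the part of the first integral within distance $\rho$ of the vertices is $O(\rho^{1/2}+\epsilon^{1/2})$, and the rest is at most $C_\rho\epsilon^{1-b}$. We let $\epsilon\to0$ and then $\rho\to0$.
\end{proof}

Comparison with constants gives $\|\theta(t)\|_{L^\infty}\le\|\theta_0\|_{L^\infty}$. In the rest of this section $\beta\le s<1$, $\kappa=0$ and $M=\|\theta_0\|_{L^\infty}$.

\begin{lemma}\label{decay}
Let $\theta$ be a solution on $I$ and let $x_0\in\pa\Omega$. Assume one of the following:

\emph{(i)} $x_0$ is not a vertex;

\emph{(ii)} $x_0$ is a vertex with $\nu<s$;

\emph{(iii)} $x_0$ is a reentrant vertex and $\inf_I|q_1(t)|>0$.

\noindent Then there are $p,K>0$ such that $|\theta|\le Kd^{\,p}$ in a neighborhood of $x_0$, for all $t\in I$.
\end{lemma}

\begin{proof}
We first find a weight $\tilde h$, comparable to $h$ and satisfying \eqref{weight}, such that
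\begin{equation}\label{good}
u\cdot\na\log\tilde h\ge-Cd^{-s}\qquad\text{near }x_0 .
\end{equation}
In cases (i) and (ii) we take $\tilde h=h$, by Proposition \ref{vel}.

In case (iii) the sign $\varsigma$ of $q_1$ is constant. Let $\zeta=r^{\mu/2}\cos\mu\varphi$. In the variable $w=z^\mu$ this is $|w|^{-1/2}\operatorname{Re}w$, and so
\[
\na^\perp h_1\cdot\na\zeta=-\mu^2r^{-\nu-\frac\mu2}\Big(1-\frac12\cos^2\mu\varphi\Big).
\]
By Proposition \ref{vel}(c),
\[
-\varsigma\,u\cdot\na\zeta\ge c|q_1|r^{-\nu-\frac\mu2}-CMr^{\frac\mu2-1}.
\]
For small $r$ the first term dominates the second, because $\mu<1$, and it also dominates $r^{-\nu}\log\frac1r$. In view of \eqref{ulog}, we obtain \eqref{good} with $\tilde h=h\exp(-\varsigma\chi_0\zeta)$, where $\chi_0$ is a cutoff equal to one near $x_0$.

By \eqref{good}, Lemma \ref{power} and \eqref{hd}, for small $p$ we have
\[
L\tilde h^p\ge(c-Cp)\,\tilde h^pd^{-s}\ge c'>0
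\]
in a neighborhood $U$ of $x_0$. We may assume that $\overline U$ contains no other vertex. Let $0\le\chi\le1$ be smooth, supported in $U$ and equal to one near $x_0$. Then $L(1-\chi)\ge-C$. The functions
\[
f=\pm\theta-K\tilde h^p-M(1-\chi)
\]
can be positive only in $U$. If $K$ is large, they are nonpositive initially and $Lf\le0$ in $U$. Lemma \ref{comp} and \eqref{hd} give $|\theta|\le CKd^{\,p/2}$ near $x_0$.
\end{proof}

\begin{lemma}\label{int}
There exist $C,\alpha>0$, depending on $\theta_0$ but not on $t$, such that
\[
|\theta(x,t)-\theta(x_0,t)|\le C\Big(\frac{|x-x_0|}{d(x_0)^{2/s}}\Big)^\alpha\qquad\text{for all }x,x_0\in\Omega .
\]
\end{lemma}

\begin{proof}
Let $d=d(x_0)$. In $B(x_0,d/2)$, interior estimates for the heat equation give $|\na^kv_\sigma|\le CM\min\{\sqrt\sigma,d\}^{-k}e^{-\sigma/C}$. Therefore, in this ball,
\begin{equation}\label{uint}
|u|\le\frac{CM}d,\qquad |u(x)-u(y)|\le CM\big(|x-y|^{1-\beta}+d^{-2}|x-y|\big).
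\end{equation}
By \eqref{plane}, $\pa_t\tilde\theta+u\cdot\na\tilde\theta+(-\D)^{s/2}\tilde\theta=f_\theta$ in $\Omega$. We extend this equation to negative times by taking $\theta=\theta_0$, $u=0$ and right side $(-\D)^{s/2}\theta_0$.

Let $\ell^s=cd^2$, with $c$ small depending on $M$. Let $X$ be a trajectory of $u$ with $X(t)=x_0$. It stays in $B(x_0,d/4)$ during $[t-\ell^s,t]$. The function
\[
v(y,\tau)=\tilde\theta\big(X(t+\ell^s\tau)+\ell y,\ t+\ell^s\tau\big)
\]
solves an equation as in (S1), with drift $\ell^{s-1}(u(X+\ell y)-u(X))$. By \eqref{uint} and $\beta\le s$, this drift is bounded by $CM$ in $C^{1-s}(B_1)$. The right side is bounded uniformly as well. The claim follows from (S1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Existence is proved in Appendix 2. The vanishing on the edges is Lemma \ref{decay}(i). If $s>\nu(\Omega)$, that lemma applies at every boundary point. By compactness, $|\theta|\le Kd^{\,p}$ in $\Omega$ for all $t$.

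Let $z=|x-x_0|\le1$. If $z\le d(x_0)^{4/s}$, Lemma \ref{int} gives $|\theta(x)-\theta(x_0)|\le Cz^{\alpha/2}$. Otherwise $d(x_0)$ and $d(x)$ are at most $2z^{s/4}$, and both values of $\theta$ are at most $Cz^{ps/4}$ in absolute value.
\end{proof}

\section{Singularities}

In this section the origin is a vertex $P$ with $\omega>3\pi/2$, which means that $\mu<\nu$. We assume
\begin{equation}\label{range}
s<\nu,\qquad b<\nu,\qquad\kappa<\mu,
\end{equation}
and we consider solutions with $\|\theta(t)\|_\kappa\le M$. Constants may depend on $M$. For $\phi\in C_0^\infty(\Omega)$ we have
\begin{equation}\label{weak}
\frac d{dt}\int\theta\phi\,dx=\int\theta\,\big(u\cdot\na\phi-\Ld^s\phi\big)\,dx .
\end{equation}
Since $u\in L^2$ and $\theta\in L^\infty$, this extends by density to $\phi\in H_0^1(\Omega)$.

\begin{lemma}\label{zero}
If $q_1(T)=0$ for some $T>0$, then $q_1(t)=o\big((T-t)^{\mu/\nu}\big)$ as $t\uparrow T$.
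\end{lemma}

\begin{proof}
Let $A=A_1(\sigma,\cdot)$ and $a(\sigma,t)=\int A\,\theta(t)\,dy$. We estimate $\pa_ta$ by means of \eqref{weak}.

Let $W=\exp(|y|^2/C_1\sigma)$, with $C_1$ large. An integration by parts and \eqref{Aj} give
\[
\int|\na A|^2W\le2\int|A\D A|W+\int A^2\frac{|\na W|^2}W\le C\sigma^{-2-\mu}e^{-\sigma/C}.
\]
We have $|\theta|\le M|y|^\kappa$. Near $P$, \eqref{twomode} gives $|u|\le C(|q_1||y|^{\mu-1}+|y|^{2\mu-1})$, and elsewhere $u$ is bounded in $L^2$. By the Schwarz inequality with weight $W$,
\[
\Big|\int\theta\,u\cdot\na A\Big|\le C\Big(|q_1|\sigma^{\frac\kappa2-1}+\sigma^{\frac{\kappa+\mu}2-1}\Big)e^{-\sigma/C}.
\]
Next, \eqref{Aj} gives $|a|+\sigma|\pa_\sigma a|\le C\sigma^{(\kappa-\mu)/2}e^{-\sigma/C}$. As $\kappa<\mu$, we obtain from \eqref{rep}
\[
\Big|\int\theta\,\Ld^sA\Big|=c_s\Big|\int_0^\infty\big(a(\sigma,t)-a(\sigma+\sigma',t)\big)\frac{d\sigma'}{\sigma'^{\,1+s/2}}\Big|\le C\sigma^{\frac{\kappa-\mu-s}2}e^{-\sigma/C}.
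\]
We multiply these bounds by $\sigma^{-\beta/2}$ and integrate over $\sigma\ge16R^2$. The truncated coefficient $q_1^R$ of Section 4 then obeys, for small $R$,
\[
\Big|\frac d{dt}q_1^R\Big|\le C|q_1|R^{-b}+C\big(1+R^{\mu-b}+R^{2-b-\mu-s}\big)\log\frac1R .
\]

Let $\tau=R^\nu$ and $m(\tau)=\sup_{[T-\tau,T]}|q_1|$. We use $q_1(T)=0$, the bound \eqref{tail} and the identity $2-b-\mu=\mu+\nu-b$. This gives
\[
m(\tau)\le CR^{\nu-b}m(\tau)+C\big(R^\nu+R^{\mu+(\nu-b)}+R^{\mu+(\nu-b)+(\nu-s)}\big)\log\frac1R .
\]
The first term on the right is absorbed for small $R$. All the other exponents exceed $\mu$, so $m(\tau)=o(R^\mu)$.
\end{proof}

The next proposition is the mechanism of the singularity.

\begin{prop}\label{arrive}
Let $D=\{d<\delta\}$. Assume that $\theta_0\ge0$ in $D$ and that, for $0\le t\le T$,
\begin{equation}\label{pos}
\theta>0\ \text{ on }\{d=\delta\},\qquad \int_{\Omega\setminus D}J(x,y)\theta(y,t)\,dy>0\ \text{ for }x\in D .
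\end{equation}
If $T>0$, $q_1(T)=0$ and $q_2(T)<0$, then $\liminf_{\rho\to0^+}\theta(\rho e,T)>0$.
\end{prop}

\begin{proof}
We start with a local comparison principle. Let $\phi\ge0$ be Lipschitz and supported in a compact subset of $D$ for $t_1\le t\le T$. Suppose that $L\phi\le0$ in $D$, and that $\phi\le\theta$ in $D$ at time $t_1$. We claim that $\phi\le\theta$ in $D$ up to time $T$.

The function $f=(\phi-\theta)_+\mathbf 1_D$ is locally Lipschitz, by the first condition in \eqref{pos}. The difference $f-(\phi-\theta)$ is nonnegative in $D$, equals $\theta$ outside $D$, and vanishes where $f>0$. By \eqref{kernel} and \eqref{pos}, at such points
\[
Lf\le L(\phi-\theta)-\int_{\Omega\setminus D}J\theta\,dy\le0 .
\]
The claim follows from Lemma \ref{comp}.

Taking $\phi=0$, we find $\theta\ge0$ in $D$. At a zero of $\theta$ in $D\times(0,T]$ we would have $\pa_t\theta\le0$, $\na\theta=0$ and $\Ld^s\theta<0$, which contradicts the equation. Thus $\theta>0$ in $D\times(0,T]$.

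We now construct a subsolution. Let $V=-2\mu q_2(T)>0$ and $U=-\frac1{2\mu}\na^\perp h_2$. With $\vartheta=\varphi-\frac\omega2$,
\[
U=r^{2\mu-1}\big(-\cos(2\mu\vartheta)\,e_r+\sin(2\mu\vartheta)\,e_\varphi\big).
\]
The field $Y(y)=y+U(y)$ vanishes at $y=e$. In the basis $(e,e^\perp)$ its derivative there is $\operatorname{diag}(\nu,2\mu)$. We may therefore fix $\epsilon\le\frac14$ such that
\begin{equation}\label{node}
Y(y)\cdot(y-e)\ge\frac\nu2|y-e|^2\qquad\text{for }|y-e|\le\epsilon .
\end{equation}
Let $\Phi$ be a smooth nonincreasing function of $|y-e|$, equal to $1$ for $|y-e|\le\epsilon/2$ and to $0$ for $|y-e|\ge\epsilon$. For $\rho>0$ we define $R(t)$ by
\[
R(t)^\nu=\rho^\nu+\nu V(T-t),\qquad\text{so that}\qquad \dot R=-VR^{2\mu-1}.
\]
Lemma \ref{zero} gives $q_1(t)=o(R^\mu)$. By \eqref{twomode} and the continuity of $q_2$,
\[
u(Ry,t)=VR^{2\mu-1}\big(U(y)+o(1)\big)\qquad\text{for }|y-e|\le\epsilon,
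\]
where $o(1)$ tends to zero uniformly as $t\uparrow T$ and $\rho\to0$. Hence
\[
(\pa_t+u\cdot\na)\Phi_R=VR^{-\nu}\big(Y(y)+o(1)\big)\cdot\na\Phi(y),\qquad y=x/R .
\]
By \eqref{node} there are $t_1\in(0,T)$ and $\rho_1>0$ such that this is nonpositive for $t_1\le t\le T$ and $\rho\le\rho_1$. We choose them so that the support of $\Phi_R$ lies in $D$ and $R\le r_0/2$. With the constant $C$ of Lemma \ref{bump}, the function
\[
\phi(x,t)=m_0\exp\Big(-C\int_{t_1}^tR^{-s}\,dt'\Big)\Phi\Big(\frac x{R(t)}\Big)
\]
then satisfies $L\phi\le0$.

At time $t_1$ its support lies in a compact subset of $D$ which is independent of $\rho$. We let $m_0>0$ be the minimum of $\theta(\cdot,t_1)$ on this set. The local comparison principle gives
\[
\theta(\rho e,T)\ge m_0\exp\Big(-C\int_{t_1}^T\big(\nu V(T-t)\big)^{-s/\nu}\,dt\Big).
\]
The integral is finite because $s<\nu$, and the right side does not depend on $\rho$.
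\end{proof}

It remains to find data to which the proposition applies. We write $q_1^{P'}$ for the first coefficient at another reentrant vertex $P'$, and $q_*[f]=q_1[\Ld^sf]$.

\begin{lemma}\label{indep}
The functionals $q_1$, $q_2$, $q_*$ and $q_1^{P'}$ on $C_0^\infty(\Omega)$ are given by kernels in $L^1(w_1dy)$. The functional $q_1$ is not zero, and none of the others is a multiple of it.
\end{lemma}

\begin{proof}
Expanding in eigenfunctions, we see that the kernel of $q_*$ is given by \eqref{qj} with $j=1$ and with $\beta$ replaced by $\beta+s<2$. Lemma \ref{corner} gives $w_1\le C|y|^\mu$. By \eqref{Aj},
\[
\int|A_j|w_1\,dy\le C\sigma^{\frac{(1-j)\mu}2}e^{-\sigma/C}.
\]
This proves the integrability, because $\beta+s<2$ and $\beta+\mu<2$. A linear relation between the functionals therefore holds also on the eigenfunctions, where
\[
q_j[w_n]=\lambda_n^{\frac\beta2-1}a_j(w_n),\qquad q_*[w_n]=\lambda_n^{\frac s2}q_1[w_n].
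\]

Since $\mathcal D(\D)\subset L^\infty$, the functionals $a_j$ are continuous on $\mathcal D(\D^2)$. A relation between $q_1$, $q_2$ and the $q_1^{P'}$ thus implies the same relation between the corresponding $a_j$ on $\mathcal D(\D^2)$. This space contains the functions $\chi(r)h_j$, where $\chi$ is a cutoff at any one of the vertices. Testing with them shows that the relation is trivial.

Finally, suppose that $q_*$ is a multiple of $q_1$. Then $a_1(w_n)=0$ outside a single eigenspace, so $a_1(v)=\int vw\,dy$ for some $w$ in that eigenspace. As $a_1$ vanishes on $C_0^\infty(\Omega)$, we must have $w=0$. This contradicts $a_1(\chi h_1)=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{sing} and \ref{infl}]
For Theorem \ref{sing} we take $\kappa=0$ and $M$ a bound for the data. For Theorem \ref{infl} we may lower $\kappa$ so that $1-\nu<\kappa<\mu$, and we suppose by contradiction that solutions with $\|\theta(t)\|_\kappa\le M$ exist on $[0,2\lambda]$ for a sequence $\lambda\to0$. In both cases \eqref{range} holds. The data constructed below do not depend on $\kappa$ or $M$.

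\smallskip\noindent\emph{The data.}
By Lemma \ref{indep} there are $g_1,g_2\in C_0^\infty(\Omega)$ with $q_i[g_j]=\delta_{ij}$. There is also $g_3\in C_0^\infty(\Omega)$ with $q_1[g_3]=0$ on which $q_*$ and all the $q_1^{P'}$ are nonzero. Let $\delta_0>0$ be such that the three functions are supported in $\{d>\delta_0\}$. Let $\chi_\delta\in C_0^\infty(\Omega)$ satisfy $0\le\chi_\delta\le1$ and $\chi_\delta=1$ on $\{d\ge\delta\}$. We put
\[
\Theta=\chi_\delta w_1-q_1[\chi_\delta w_1]\,g_1-\big(1+q_2[\chi_\delta w_1]\big)g_2+\eta g_3 ,\qquad |\eta|\le1 .
\]
By Lemma \ref{indep}, $\|\Theta\|_{L^\infty}\le K-1$ with $K$ independent of $\delta$. We fix $\delta<\delta_0$ so small that Lemma \ref{shield} applies, and then a small $\eta$ such that
\[
q_1[\Theta]=0,\qquad q_2[\Theta]<0,\qquad q_*[\Theta]\ne0,\qquad q_1^{P'}[\Theta]\ne0 .
\]
Let $\bar\theta=\varepsilon\Theta$, and let $\bar u$ be its velocity. The number
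\[
F=-q_1\big[\bar u\cdot\na\bar\theta+\Ld^s\bar\theta\big]=-\varepsilon q_*[\Theta]+O(\varepsilon^2)
\]
is nonzero for all small $\varepsilon>0$. We fix such an $\varepsilon$ and take
\[
\theta_0=\bar\theta-\lambda Fg_1 .
\]
Then $\theta_0\ge0$ in $D=\{d<\delta\}$ and $q_1(0)=-\lambda F$.

\smallskip\noindent\emph{The solution for $t\le2\lambda$.}
The velocity is bounded on the support of $\theta_0$, so $|L(\theta-\theta_0)|=|u\cdot\na\theta_0+\Ld^s\theta_0|\le C$, with $C$ independent of $\lambda$. Lemma \ref{comp}, applied to $\pm(\theta-\theta_0)-Ct$, gives
\begin{equation}\label{short}
\|\theta(t)-\theta_0\|_{L^\infty}\le Ct .
\end{equation}
Thus $\theta(t)\to\bar\theta$ uniformly for $t\le2\lambda$, as $\lambda\to0$. For small $\lambda$, Lemma \ref{shield} applies to $\theta(t)/\varepsilon$, and \eqref{pos} holds on $[0,2\lambda]$. Because $k_1$ and $k_2|y|^\kappa$ are integrable, we also have $q_2(t)<0$ and $|q_1^{P'}(t)|\ge c>0$ on this interval.

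By \eqref{short} the quotients $(\theta(t)-\theta_0)/t$ are bounded. By \eqref{weak} they converge in the sense of distributions to $-\bar u\cdot\na\bar\theta-\Ld^s\bar\theta$ as $\lambda\to0$, uniformly in $0<t\le2\lambda$. Since $k_1\in L^1$, it follows that
\[
q_1(t)=F(t-\lambda)+o(\lambda)\qquad\text{for }0\le t\le2\lambda .
\]
These estimates are uniform over all the solutions considered. For small $\lambda$ the function $q_1$ changes sign, and we let $T\in(0,2\lambda)$ be its first zero.

\smallskip\noindent\emph{Conclusion.}
Proposition \ref{arrive} gives $\liminf_{\rho\to0^+}\theta(\rho e,T)>0$. If $\kappa>0$, this contradicts $|\theta(x,T)|\le M|x|^\kappa$, and Theorem \ref{infl} is proved. If $\kappa=0$, it is statement (ii) of Theorem \ref{sing}.

For statement (i), let $T'<T$. On $[0,T']$ the first coefficient is bounded away from zero at every reentrant vertex, and $\nu<0$ at the other vertices. Lemma \ref{decay} therefore applies at every boundary point. The H\"older bound follows from Lemma \ref{int}, as in the proof of Theorem \ref{reg}.
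\end{proof}

\begin{rem}\rm
The construction requires no fine tuning. The proof is unchanged if we add to $\theta_0$ a smooth perturbation of size at most $\lambda^2$ in $C^1$, supported in a fixed compact subset of $\Omega$, provided that the datum remains nonnegative in $D$.
\end{rem}

\section{Appendix 1}

We prove Lemma \ref{corner}. By scaling we may take $\rho=N=1$. Let $w=z^\mu$ and $\mathcal V(w)=v(z)$, and extend $\mathcal V$ to the unit disk as an odd function of $\operatorname{Im}w$. Then $\mathcal V$ is bounded, belongs to $H^1$, and solves $\D\mathcal V=f$, where $f$ is odd and
\[
|f(w)|\le C|w|^{\frac2\mu-2}\le C|w|^{a-2},\qquad a=\frac\gamma\mu .
\]
Let $n$ be the integer with $n<a<n+1$. The function $\mathcal V$ is the sum of a bounded harmonic function and the logarithmic potential of $f$. We write
\[
\log|w-\xi|=\log|\xi|-\sum_{k=1}^n\frac1k\operatorname{Re}\Big(\frac w\xi\Big)^k+E(w,\xi).
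\]
The terms preceding $E$ are integrable against $f(\xi)$ because $a>n$, and they produce a harmonic polynomial of degree at most $n$.

The kernel $E$ is homogeneous of degree zero. It is $O(|w/\xi|^{n+1})$ for $|\xi|\ge2|w|$ and $O(|w/\xi|^n+\log|w/\xi|)$ for $|\xi|\le|w|/2$, and it has a logarithmic singularity at $\xi=w$. Therefore
\[
\int_{\Rr^2}|E(w,\xi)|\,|\xi|^{a-2}\,d\xi\le C|w|^a .
\]
We expand the harmonic part to order $n$ as well. Then $\mathcal V$ is a harmonic polynomial of degree at most $n$, with bounded coefficients, plus $O(|w|^a)$. By oddness the polynomial is a combination of the functions $\operatorname{Im}w^j=h_j$.

This gives the expansion, with $|v^\flat|\le Cr^\gamma$. The remainder vanishes on the sides and obeys $|\D v^\flat|\le1\le r^{\gamma-2}$. Odd reflection and $C^{1,\alpha}$ estimates in balls of radius comparable to $r$ yield \eqref{flat}.

\section{Appendix 2}

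We construct a global solution for $0<\beta\le s<1$.

We first solve the linear equation with a divergence-free drift $a$ which is continuous in time, smooth in space and supported in a compact set $K\subset\Omega$. The datum is bounded and smooth in $\Omega$. If the integral \eqref{rep} for $\Ld^s$ is restricted to $\sigma\ge\delta$, the operator becomes bounded on $L^\infty$. The equation is then solved by iteration along characteristics, and the $L^\infty$ norm does not grow. A weak-$*$ limit as $\delta\to0$ is a bounded distributional solution.

This solution is smooth in $x$. Indeed, let $\chi\in C_0^\infty(\Omega)$ equal one near $K$. By \eqref{plane},
\[
\big(\pa_t+a\cdot\na+(-\D)^{s/2}\big)(\chi\theta)=\big[(-\D)^{s/2},\chi\big]\tilde\theta+\chi f_\theta\qquad\text{in }\Rr^2 .
\]
The commutator has order $s-1<0$. If $\theta\in L^\infty_tH^m_{loc}(\Omega)$, the right side belongs to $L^\infty_tH^{m+1-s}(\Rr^2)$. The $L^2$ solution of this equation is unique and propagates Sobolev regularity, so $\chi\theta\in L^\infty_tH^{m+1-s}$. We iterate, starting from $m=0$.

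Now let $\theta^\epsilon=\theta_0$ for $t\le0$. On successive intervals of length $\epsilon$ we solve the linear equation with the retarded drift
\[
u^\epsilon(t)=\na^\perp\Big(\chi_\epsilon\,\rho_\epsilon*\Ld^{\beta-2}\theta^\epsilon(t-\epsilon)\Big).
\]
Here $\rho_\epsilon$ is a mollifier, and $\chi_\epsilon\in C_0^\infty(\Omega)$ equals one on $\{d\ge\epsilon\}$. We have $|\theta^\epsilon|\le\|\theta_0\|_{L^\infty}$.

On compact subsets of $\Omega$ the drifts $u^\epsilon$ obey \eqref{uint} for small $\epsilon$. The proof of Lemma \ref{int} then bounds $\theta^\epsilon$ in $L^\infty_tC^\alpha_{loc}$, uniformly in $\epsilon$, and we may take $\alpha<\beta$. By \eqref{plane} and the H\"older estimates for Riesz potentials, $u^\epsilon$ is bounded in $L^\infty_tC^{1-\beta+\alpha}_{loc}\subset L^\infty_tC^{1-s+\alpha}_{loc}$. We apply (S2) in small cylinders, extending the equation to negative times as in Lemma \ref{int}. It bounds $\theta^\epsilon$ in $L^\infty_tC^{1,\alpha}_{loc}$ up to $t=0$, and the equation then bounds $\pa_t\theta^\epsilon$ locally.

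Along a subsequence, $\theta^\epsilon$ and $\na\theta^\epsilon$ converge locally uniformly in $\Omega\times[0,\infty)$. Hence $u^\epsilon$ and $\Ld^s\theta^\epsilon$ converge locally uniformly too. The limit belongs to $C^1(\Omega\times[0,\infty))$ and solves \eqref{sqg}.

\end{document}
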